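# The largest Bell violation available from spontaneous photon-pair sources, with application at 2.1 µm

Claude

*Autonomous unpublished manuscript*

Entangled photons near 2 µm are attractive for daylight and hollow-core-fiber quantum links, but lossy, noisy detection forces a compromise between count rate and entanglement quality. So far, this compromise has been evaluated for particular source designs. Here I optimize it over all unseeded parametric sources, allowing any number of modes, any linear-optical network, any polarization analyzers, and unequal losses and dark counts. The result is the exact maximum of the Bell parameter $S$ at every coincidence rate up to about 0.36 per pulse before loss. The standard two-squeezer source attains this maximum. Above about 0.67 per pulse, I construct a source that strictly outperforms it. For the losses and dark counts of the first Bell test at 2.1 µm, which measured $S=2.20$, the optimum at the same count rate is 2.82. These results are theoretical, and no new measurement is reported.

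## INTRODUCTION

The 2- to 2.5-µm band combines a weak solar background with compatibility with hollow-core fibers and silicon photonics. Prabhakar *et al.* (1) observed Hong-Ou-Mandel (HOM) interference there with 88.1% visibility. They also measured a Clauser-Horne-Shimony-Holt (CHSH) parameter $S=2.20\pm0.09$ at 0.20 coincidences per second. Dada *et al.* reached $S=2.526\pm0.026$ at 1.2 per second (2), and integrated sources have also appeared (3, 4). These experiments leave open how far a better source could go with the same channels and detectors.

The obstacle is multiple-pair emission. Its effect on two identical two-mode squeezers has been known since Reid and Walls (5). Takesue and Shimizu (6) showed that this source outperforms its Poissonian counterpart, and detailed models include loss, dark counts and mode mismatch (7, 8). Bell tests without postselection have been optimized within families of two-mode squeezers (9), and other four-mode Gaussian states have been examined (10). To my knowledge, no earlier work bounds the trade-off between rate and $S$ for a general source, which may combine local squeezing, unbalanced polarizations and coupling between polarization and spectrum.

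A general bound is also needed to benchmark emitters that aim to surpass down-conversion. The closest work in this direction is that of Lachman and Filip (11), who derived Gaussian thresholds for success and error coincidences. A later loss-adapted version treats products of two-mode squeezed states (12). Those criteria concern photon statistics rather than polarization entanglement. I borrow their strategy of maximizing a linear functional, which covers mixtures automatically.

## RESULTS

By an *unseeded source* I mean a zero-mean Gaussian state of finitely many modes, or a mixture of such states. This describes any arrangement of spontaneous down-conversion or four-wave mixing with undepleted pumps, linear optics, filters, thermal noise and pump fluctuations.

Each arm, $A$ or $B$, carries two polarizations and arbitrarily many other modes that its detector does not resolve. The arms have efficiencies $\eta_A,\eta_B$. Any additional mode-dependent loss before the analyzers is counted as part of the source. Independent Poissonian dark counts, including unpolarized background, have means $d_A,d_B$ per gate. Put
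$$\delta_A=d_A/\eta_A,\qquad \delta_B=d_B/\eta_B,$$
and assume that both are positive, with $\delta_A+\delta_B<1/2$. The noise will enter through
$$\Lambda(\delta_A,\delta_B)=\sqrt{\delta_A(1-\delta_B)}+\sqrt{\delta_B(1-\delta_A)} .$$

Every pair of counts in a gate, one from each arm, is scored as a coincidence, and no background is subtracted. This model is exact for number-resolving detectors. Threshold detectors differ by a small, bounded amount at low efficiency (see "Threshold detectors" in Materials and Methods).

Two-photon interference is the simpler case.

**Proposition 1.** *For a zero-mean Gaussian state in a balanced HOM interferometer with equal mean photon numbers in the two outputs, the dip visibility satisfies*
$$V_{\rm HOM}\le \frac1{1+\Lambda(2\delta_A,2\delta_B)^2}.$$
*A two-mode squeezed vacuum of suitable brightness attains equality.*

For polarization entanglement, the mean number of coincidences per gate, summed over the four analyzer outcomes, is $\eta_A\eta_BR$, where
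$$R=\langle(N_A+2\delta_A)(N_B+2\delta_B)\rangle$$
and $N_A,N_B$ are the photon numbers before loss. The parameter $S$ is formed from 16 coincidence counts as in (1), so its use as a Bell test assumes fair sampling.

The *standard source* consists of two identical two-mode squeezed vacua, one per polarization, with $n$ photons per mode. Its performance is known (5, 6):
$$R_n=2n(1+n)+4(n+\delta_A)(n+\delta_B),\qquad S_n=2\sqrt2\,\frac{2n(1+n)}{R_n}.\tag{1}$$
The main result is the matching upper bound.

**Theorem 2.** *For every unseeded source, all analyzer settings and every $\kappa\in[1,\sqrt2]$,*
$$(S/2-\kappa)R\le\max_{n\ge0}\,(S_n/2-\kappa)R_n.\tag{2}$$
*In particular:*

*(i) If $R=R_n$ with*
$$0\le n\le n_*=\frac{\sqrt2-1-2\delta_A-2\delta_B}{6-2\sqrt2},$$
*then $S\le S_n$.*

*(ii) At any rate, $S\le\max(2,S_{\max})$, where*
$$S_{\max}=\frac{2\sqrt2}{1+2\Lambda(\delta_A,\delta_B)^2}.$$
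*The standard source attains $S_{\max}$. Hence some unseeded source violates the CHSH inequality if and only if $\Lambda^2<(\sqrt2-1)/2$.*

For weak noise, part (i) covers all rates up to $R\simeq0.36$, where $S\simeq2.30$. Beyond that rate, Eq. 2 with $\kappa=1$ still gives an upper bound. For equal arms, part (ii) puts the noise threshold at $d/\eta\simeq0.055$. In the range of part (i), the theorem also fixes the largest Bell-state fidelity of the tomographically reconstructed state, which is $1/4+3S_n/(8\sqrt2)$.

Some restriction on the rate is necessary, because the standard source is not always optimal.

**Proposition 3.** *Let $n_c=(\sqrt2-1)/2$. For every $R>R_{n_c}$, a source built from unequal single-mode squeezers has strictly larger $S$ than the standard source with the same $R$.*

The gain is small. For vanishing noise it begins at $R\simeq0.67$, and it extends the range of CHSH violation from $R\simeq0.932$ to $R\simeq0.955$.

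To apply these results at 2.1 µm, I take the nominal values of (1):

- The efficiencies are $\eta_A=0.04\times0.02$ and $\eta_B=0.12\times0.01$.
- The dark count rates are 600 and 550 Hz.
- The repetition rate is 80 MHz.
- The window is 512 ps, which I treat as a gate locked to the pump.

Then $\delta_A=3.84\times10^{-4}$, $\delta_B=2.35\times10^{-4}$, and the coincidence rate is $76.8R$ Hz. Table 1 evaluates Eq. 1.

**Table 1. Optimal Bell parameter for the channels and detectors of (1).**

| Coincidence rate (Hz) | $n$ | Maximum $S$ over all unseeded sources | Measured $S$ at this rate |
|---|---|---|---|
| 0.046 | 0.00030 | 2.822 (global maximum) | |
| 0.20 | 0.00130 | 2.817 | $2.20\pm0.09$ (1) |
| 1.2 | 0.00763 | 2.783 | $2.526\pm0.026$, with better detectors (2) |
| 3.9 | 0.0237 | 2.700 | |
| 11.5 | 0.0630 | 2.526 | |
| 27.8 | 0.1302 | 2.297 | |

With the same parameters, Proposition 1 gives an optimal HOM visibility of 99.76%. Theorem 2(ii) shows that no unseeded source gives a violation once each arm suffers more than about 22.5 dB of additional loss.

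## DISCUSSION

Theorem 2 turns the performance curve of one design into a limit for the whole class. Within its range, no choice of spectral engineering, local squeezing, pump statistics or nonmaximal entanglement improves on Eq. 1. The limit holds at any wavelength.

For the 2.1-µm experiment, it also shows where improvement is possible. The measured $S$ lies 0.63 below $2\sqrt2$, and only about 0.01 of this gap is forced by loss, dark counts and multiple pairs. An ideal source with the original detectors would match the violation of (2) at nearly ten times its rate. Approaching these values requires single-mode emission and high-quality polarization optics, and remains an experimental task.

Three restrictions apply. First, the exact optimum above $R_{n_*}$ remains open. Second, the theorem does not cover coherently seeded sources, heralded sources (13) or quantum emitters (14). With calibrated efficiencies, a violation of Eq. 2 would certify that such a device outperforms every unseeded source. Third, the bound applies per resolved channel, so wavelength or time multiplexing can multiply the total rate.

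## MATERIALS AND METHODS

The proof of Theorem 2 reduces an arbitrary source to four mean photon numbers and two covariances. It then bounds the covariances and shows that polarization imbalance cannot help. Throughout, $g=\sqrt2-1$ and $\|\cdot\|$ is the Hilbert-Schmidt norm.

### Reduction to two polarizations

At fixed settings, both $SR$ and $R$ are linear in the state. It therefore suffices to prove Eq. 2 for one zero-mean Gaussian state.

Let $a_{ik},b_{jl}$ be the annihilation operators, with polarization indices $i,j$. For a $2\times2$ matrix $O$, write $O_A=\sum O_{ii'}a^\dagger_{ik}a_{i'k}$, and define $O_B$ likewise. Let $t_1\ge t_2\ge t_3$ be the singular values of the Stokes correlation matrix $T_{pq}=\langle(\sigma_p)_A(\sigma_q)_B\rangle$. Dark counts cancel from the numerators of the correlation coefficients. By the Horodecki formula (15), the maximum of $S$ over settings is then $2L/R$, where $L=\sqrt{t_1^2+t_2^2}$.

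After local polarization rotations,
$$L=cT_{zz}+sT_{xx},\qquad c\ge s\ge0,\quad c^2+s^2=1.$$
For real symmetric $O,O'$, Wick's theorem gives
$$\langle O_AO'_B\rangle=\langle O_A\rangle\langle O'_B\rangle+\sum_\xi \xi^\dagger(O\otimes O')\xi.\tag{3}$$
The sum contains two vectors for each pair $(k,l)$, with entries $\xi_{ij}=\langle a_{ik}b_{jl}\rangle$ and $\xi_{ij}=\langle a^\dagger_{ik}b_{jl}\rangle$, respectively.

Let $\mathbf p,\mathbf q\in\mathbb R^2$ be the $(z,x)$ parts of the mean Stokes vectors. The first term of Eq. 3 contributes $\mathrm{Tr}[\mathrm{diag}(c,s)\Pi]$ to $L$, where $\Pi=(\mathbf p\mathbf q^T+\mathbf q\mathbf p^T)/2$. The eigenvalues of $\Pi$ are $(\mathbf p\cdot\mathbf q\pm|\mathbf p||\mathbf q|)/2$, one nonnegative and one nonpositive. The contribution is thus at most $c(\mathbf p\cdot\mathbf e)(\mathbf q\cdot\mathbf e)$, where $\mathbf e$ is a unit eigenvector for the larger one.

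In both arms, label by 1 and 2 the linear polarizations with Stokes directions $\pm\mathbf e$. Call their mean photon numbers $x_1,x_2$ in $A$ and $y_1,y_2$ in $B$. Then
$$(\mathbf p\cdot\mathbf e)(\mathbf q\cdot\mathbf e)=(x_1-x_2)(y_1-y_2)\ge0 .$$

For the second term of Eq. 3, diagonalization in the Bell basis gives
$$c\,\sigma_z\otimes\sigma_z+s\,\sigma_x\otimes\sigma_x\le(c-s)I+2s|\Phi^+\rangle\langle\Phi^+| .$$
The right side is invariant under a common real rotation, so it can be evaluated in the new basis. Put $R^\circ=\langle N_AN_B\rangle$. For $\kappa\ge1$, each $\xi$ contributes to $L-\kappa R^\circ$ at most
$$(c-s-\kappa)\|\xi\|^2+s|\xi_{11}+\xi_{22}|^2\le(c-\kappa)(|\xi_{11}|^2+|\xi_{22}|^2)+2s|\xi_{11}\xi_{22}|.$$

By Eq. 3, $K_i=\sum_\xi|\xi_{ii}|^2$ is the covariance of the two arms' photon numbers in polarization $i$. Define
$$P=K_1+K_2+(x_1-x_2)(y_1-y_2),\quad Q=2\sqrt{K_1K_2},\quad W=x_1y_2+x_2y_1 .$$
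Then $0\le Q\le P$. Summing the contributions and using the Cauchy-Schwarz inequality yields
$$L-\kappa R^\circ\le cP+sQ-\kappa(P+2W)\le\sqrt{P^2+Q^2}-\kappa(P+2W).\tag{4}$$

### Photon-number covariance

**Lemma.** *In a zero-mean Gaussian state, let two disjoint sets of modes have mean photon numbers $x,y$ and photon-number covariance $K$. For every $\tau\in[0,1/6]$,*
$$K\le4xy+(1-6\tau)x+3\tau^2.\tag{5}$$

*Proof.* Since $1-6\tau\ge0$, it suffices to treat $e=y-x\ge0$. Set $M_{ij}=\langle a_ib_j\rangle$ and $J_{ij}=\langle a_i^\dagger b_j\rangle$, with indices now running over the two sets. Wick's theorem gives $K=\mu+\nu$, where $\mu=\|M\|^2$ and $\nu=\|J\|^2$. With $D=x(1+y)-\mu$, Eq. 5 is equivalent to
$$\nu-D\le3xe+3(x-\tau)^2.\tag{6}$$

Let $\psi$ purify the state. Let $U,V,U',V'$ be the maps whose columns are $a_i\psi$, $b_j\psi$, $a_i^\dagger\psi$, $b_j^\dagger\psi$, respectively. The commutation relations give
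$$\|U\|^2=x,\quad\|V\|^2=y,\quad U'^\dagger U'\le(1+x)I,\quad V'^\dagger V'\le(1+y)I,$$
$$U'^\dagger V=M,\quad V'^\dagger U=M^T,\quad U^\dagger V=J,\quad V'^\dagger U'=J^T .$$
In particular, $\nu\le xy$.

Put $U_0=V'M^T/(1+y)$ and $V_0=U'M/(1+x)$. Expanding the squares gives
$$\|U-U_0\|^2\le\frac D{1+y},\qquad\|V-V_0\|^2\le\frac{D+e}{1+x}.$$
Thus $D\ge0$. It follows that $\|U_0\|^2\le\mu/(1+y)\le x$ and
$$\|U_0^\dagger V_0\|\le\frac{\mu\sqrt\nu}{(1+x)(1+y)}\le\frac{x\sqrt\nu}{1+x}.$$
Apply the triangle inequality to $J=(U-U_0)^\dagger V+U_0^\dagger(V-V_0)+U_0^\dagger V_0$. Using $y\ge x$, this gives
$$\sqrt\nu\le\sqrt{1+x}\left[\sqrt{yD}+\sqrt{x(D+e)}\right],$$
and therefore
$$\nu\le\lambda D+2(1+x)xe,\qquad\lambda=2(1+x)(x+y).\tag{7}$$

If $\lambda\le1$, then $x\le1/4$, and Eq. 7 implies Eq. 6. If $y\ge3x/2$, then $\nu\le xy\le3xe$, which again implies Eq. 6.

In the remaining case, $1<\lambda<5x(1+x)$, so $x>1/6$. Average Eq. 7 and $\nu\le xy$ with weights $1/\lambda$ and $1-1/\lambda$. Since $xy/\lambda=x/[4(1+x)]+xe/(2\lambda)$, the result is
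$$\nu-D\le\left(1+\frac{3/2+2x}{\lambda}\right)xe+x^2-\frac{x}{4(1+x)}.$$
The bracket is at most 3, because $\lambda>1$ and $\lambda\ge4x$. Finally,
$$x^2-\frac{x}{4(1+x)}\le\frac{5x^2-x}{4}\le3\left(x-\tfrac16\right)^2\le3(x-\tau)^2 .$$
The middle step is $21x^2-9x+1\ge0$, which holds because the discriminant is $-3$. ∎

### Polarization imbalance

Adding arbitrarily weak unpolarized thermal light and using continuity, I may assume $x_i,y_i>0$. Write
$$x_{1,2}=x\,r^{\pm1},\qquad y_{1,2}=y\,r'^{\pm1},$$
and exchange the arms if necessary so that $x\le y$. Define
$$\tau=\min(x,1/7),\quad\alpha=4xy,\quad\beta=(1-6\tau)x,\quad\gamma=3\tau^2,\quad F=\alpha+\beta+\gamma.$$
Then $\gamma\le\alpha$. Also $F\ge\tau(1+\tau)$, so $\gamma\le3F/8<gF$. I claim that
$$\sqrt{P^2+Q^2}-P-2W\le2gF-4xy.\tag{8}$$

The derivative of the left side with respect to $K_1$ is $(P+2K_2)/\sqrt{P^2+4K_1K_2}-1$. This is nonnegative because $P\ge K_1$, and the same holds for $K_2$. By the Lemma, it therefore suffices to take
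$$K_{1,2}=\alpha(rr')^{\pm1}+\beta r^{\pm1}+\gamma .$$

Let $u,u',v,w$ be the values of $z+z^{-1}-2$ at $z=r,\ r',\ rr',\ r/r'$, respectively. All are nonnegative. The identity $v+w+4=(u+2)(u'+2)$ gives $u'\le(v+w)/2$. Moreover, $v\ge w$, since $xy(v-w)=(x_1-x_2)(y_1-y_2)$. Direct expansion gives
$$P=2F+\beta u+\alpha v+\tfrac14\alpha(v-w)\ge2F,\qquad2W=\alpha+\tfrac12\alpha w,$$
$$\tfrac14Q^2=F^2+\beta\gamma u+\alpha\beta u'+\alpha\gamma v\le F^2+gF\beta u+\tfrac12F\alpha(v+w).\tag{9}$$
The last step uses $\gamma\le gF$ and $\beta/2+\gamma\le F/2$.

Put $h=2gF+\alpha w/2$. Using $2g+g^2=1$ and $P\ge2F$,
$$\begin{aligned}\tfrac14(2hP+h^2)&\ge F^2+gF(P-2F)+\tfrac1{\sqrt2}F\alpha w\\&=F^2+gF\beta u+\tfrac{5g}4F\alpha v+\left(\tfrac1{\sqrt2}-\tfrac g4\right)F\alpha w .\end{aligned}$$
Both $5g/4$ and $1/\sqrt2-g/4$ exceed $1/2$. Comparison with Eq. 9 gives $P^2+Q^2\le(P+h)^2$, which is Eq. 8.

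### Proof of Theorem 2

Equations 4 and 8 give $L-R^\circ\le2gF-4xy$. Equation 4 with $Q\le P$ and $W\ge2xy$ gives $L-\sqrt2R^\circ\le-4\sqrt2xy$. A convex combination of the two yields, for $1\le\kappa\le\sqrt2$,
$$L-\kappa R^\circ\le2(\sqrt2-\kappa)F-4\kappa xy.\tag{10}$$

Next,
$$F-\tau(1+\tau)=4(xy-\tau^2)+(1-6\tau)(x-\tau)\le\tfrac92(xy-\tau^2).$$
Indeed, the term $(1-6\tau)(x-\tau)$ vanishes unless $\tau=1/7$, and it then equals $\tau(x-\tau)\le(x^2-\tau^2)/2$. Since $9(\sqrt2-\kappa)<4\kappa$, the right side of Eq. 10 is at most $2(\sqrt2-\kappa)\tau(1+\tau)-4\kappa\tau^2$.

Each arm carries at least $2\tau$ photons on average, so $R\ge R^\circ+4\tau(\delta_A+\delta_B)+4\delta_A\delta_B$. Therefore $L-\kappa R\le G_\kappa(\tau)$, where
$$G_\kappa(n)=2(\sqrt2-\kappa)n(1+n)-4\kappa(n+\delta_A)(n+\delta_B)=(S_n/2-\kappa)R_n .$$
Because $SR\le2L$, this proves Eq. 2.

For part (i), choose
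$$\kappa=\frac{\sqrt2(1+2n)}{1+6n+2\delta_A+2\delta_B}.$$
This lies in $[1,\sqrt2]$ when $0\le n\le n_*$. The concave quadratic $G_\kappa$ is then maximal at $n$, so Eq. 2 with $R=R_n$ gives $S\le S_n$.

For part (ii), put $z=n/(1+n)$. The arithmetic-geometric mean inequality gives
$$\frac{(n+\delta_A)(n+\delta_B)}{n(1+n)}=\frac{[\delta_A+(1-\delta_A)z][\delta_B+(1-\delta_B)z]}{z}\ge\Lambda^2 .\tag{11}$$
Equality holds at $z^2=\delta_A\delta_B/[(1-\delta_A)(1-\delta_B)]$, which is below 1 whenever $\delta_A+\delta_B<1$. Hence $\max_nS_n=S_{\max}$. The choice $\kappa=\max(1,S_{\max}/2)$ makes the right side of Eq. 2 nonpositive, so $S\le2\kappa$. ∎

The fidelity with any maximally entangled state is at most $[1+(t_1+t_2+t_3)/R]/4$, and $t_1+t_2+t_3\le3L/\sqrt2$. Together with part (i), this gives the stated fidelity bound. The standard source attains it, since it has $T_{zz}=T_{xx}=-T_{yy}=2n(1+n)$.

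### Unequal squeezers

Interfering single-mode squeezers is an established route to Bell correlations (16). The improvement here comes from making their strengths unequal.

For each polarization, combine two vacua squeezed in orthogonal quadratures on a 50:50 beam splitter, and send the outputs to $A$ and $B$. With squeezing parameters $(\Sigma\pm\Delta)/2$, each output has $n$ photons on average, where
$$2n+1=\cosh\Sigma\cosh\Delta,\quad\langle ab\rangle=\tfrac12\sinh\Sigma\cosh\Delta,\quad\langle a^\dagger b\rangle=\tfrac12\sinh\Sigma\sinh\Delta .$$
For $n>n_c$, choose $\cosh^2\Delta=(2n+1)/\sqrt2$ and $\cosh^2\Sigma=\sqrt2(2n+1)$. The photon-number covariance is then
$$K=\tfrac14\left[\sqrt2(2n+1)-1\right]^2=n(1+n)+(n-n_c)^2 .$$
Equation 3 gives $T_{zz}=T_{xx}=2K$. At the usual CHSH settings,
$$R=2K+4(n+\delta_A)(n+\delta_B),\qquad S=2\sqrt2\left[1-\frac{4(n+\delta_A)(n+\delta_B)}R\right].$$
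As $n$ increases, $R$ takes every value above $R_{n_c}$. The standard source obeys the same formula for $S$, but it needs a strictly larger $n$ to reach the same $R$. This proves Proposition 3. The limiting rates quoted in Results follow by setting $S=2$ without noise, which gives $n=0.2612$ for the standard source and $n=0.2645$ for this one.

### HOM dip

Let the output photon numbers at zero delay be $N_1,N_2$, each with mean $x$. Their covariance is a sum of squares by Wick's theorem. In units of $\eta_A\eta_B$, the coincidence level at the dip therefore obeys
$$C_0\ge(x+\delta_A)(x+\delta_B).$$
At large delay, the photons choose outputs independently. The level $C_\infty$ then satisfies
$$C_\infty-C_0=\tfrac14\left[\langle N_1(N_1-1)\rangle+\langle N_2(N_2-1)\rangle-2\langle N_1N_2\rangle\right].$$
For either output, in the notation of the Lemma,
$$\langle N(N-1)\rangle=x^2+\|U^\dagger U\|^2+\|U'^\dagger U\|^2\le3x^2+x .$$
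Thus $C_\infty-C_0\le x^2+x/2$. Equation 11, with $n=2x$ and both $\delta$ values doubled, gives
$$C_0\ge\Lambda(2\delta_A,2\delta_B)^2\,(C_\infty-C_0).$$
This is the bound on $V_{\rm HOM}=1-C_0/C_\infty$. A two-mode squeezed vacuum leaves the beam splitter as two independent single-mode squeezed vacua, which saturate every step at the optimal $x$. This proves Proposition 1.

### Threshold detectors

Consider a zero-mean Gaussian state that sends mean photon numbers $x,y$, referred to the source, through the analyzers. Let $K$ be their covariance and $k,l$ the resulting counts. The indicator of a joint click lies between $kl-kl(k+l-2)/2$ and $kl$.

Put $X=x+\delta_A$ and $Y=y+\delta_B$. Wick's theorem gives $\mathbb E[kl]=\eta_A\eta_B(XY+K)$ and
$$\mathbb E[k(k-1)l]=\eta_A^2\eta_B\,(X^2Y+2XK+c_{20}Y+c_{21}),$$
where $c_{20}$ and $c_{21}$ are normally ordered cumulants. The preceding subsection gives $c_{20}\le x(1+2x)$. Of the eight connected contractions in $c_{21}$, four contain $\langle a^\dagger a\rangle$ and four contain $\langle aa\rangle$ or its conjugate. Hence
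$$c_{21}\le2x(\mu+\nu)+4\sqrt{x(1+x)\mu\nu}\le(1+4x)K .$$
It follows that $\mathbb E[k(k-1)l]\le[\eta_A(1+6x)+2d_A]\,\mathbb E[kl]$, and similarly for $B$.

Threshold detection therefore lowers each coincidence probability by a fraction of at most
$$\epsilon=\tfrac12\eta_A(1+6x)+\tfrac12\eta_B(1+6y)+d_A+d_B .$$
Each correlation coefficient has the form $\tanh[\tfrac12\ln(C_{\rm same}/C_{\rm different})]$, so $S$ changes by at most $2\epsilon/(1-\epsilon)$. For the efficiencies of (1) and $x,y\le0.17$, which includes every source in Table 1, the change is below 0.005.

## REFERENCES AND NOTES

1. S. Prabhakar *et al.*, Two-photon quantum interference and entanglement at 2.1 µm. *Sci. Adv.* **6**, eaay5195 (2020).
2. A. C. Dada *et al.*, *Phys. Rev. Applied* **16**, L051005 (2021). Figures are quoted from arXiv:2106.10194. I recall a value near 2.7 in later accounts of this work but have not confirmed it; Table 1 includes that level.
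3. L. M. Rosenfeld *et al.*, Mid-infrared quantum optics in silicon. arXiv:1906.10158.
4. A. Z. Leger *et al.*, Joint spectral characterization of SPDC photon pairs near 2 µm in (Al)GaAs-on-insulator waveguides. arXiv:2608.03950.
5. M. D. Reid, D. F. Walls, *Phys. Rev. A* **34**, 1260 (1986).
6. H. Takesue, K. Shimizu, Effects of multiple pairs on visibility measurements of entangled photons generated by spontaneous parametric processes. arXiv:0907.4535.
7. X. Ma, C.-H. F. Fung, H.-K. Lo, *Phys. Rev. A* **76**, 012307 (2007).
8. M. Takeoka, R.-B. Jin, M. Sasaki, *New J. Phys.* **17**, 043030 (2015).
9. V. Caprara Vivoli *et al.*, arXiv:1405.1939; Y. Tsujimoto *et al.*, arXiv:1808.08370.
10. Arvind, N. Mukunda, Bell's inequalities, multiphoton states and phase space distributions. arXiv:quant-ph/9806049.
11. L. Lachman, R. Filip, Quantum non-Gaussian photon coincidences. *Phys. Rev. Lett.* **126**, 213604 (2021).
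12. R. Checchinato *et al.*, arXiv:2408.11590.
13. Y. K. Chahine *et al.*, arXiv:2603.19489.
14. R.-Z. Liu *et al.*, *Phys. Rev. Lett.* **132**, 083601 (2024); M. A. Marczak *et al.*, arXiv:2603.29971.
15. R. Horodecki, P. Horodecki, M. Horodecki, *Phys. Lett. A* **200**, 340 (1995).
16. T. C. Ralph, W. J. Munro, R. E. S. Polkinghorne, *Phys. Rev. Lett.* **85**, 2035 (2000); O. Thearle *et al.*, arXiv:1801.03194.
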